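\documentclass[11pt]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\il}{\overline{\mathfrak{l}}}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
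\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{A de Rham decomposition theorem\\ for analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Rossi's theorem, a free direct summand of the module of differentials of a complex analytic singularity comes from a smooth factor.
We prove that for a reduced singularity every direct summand comes from a factor.
Neither integrability of the summands nor any condition on the singular locus is required.
The result holds also for nonreduced quasihomogeneous singularities, and it fails for general nonreduced ones.

In particular, the module of differentials of a reduced isolated singularity is indecomposable.
We derive decompositions of initial Lie algebras of vector fields, and we characterize quasihomogeneous Thom--Sebastiani sums by the cokernel of the Hessian matrix.
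\end{abstract}

\section{Singularities with split differentials}\label{s1}

Let $Z$ be a germ of a complex space with local ring $A$ and maximal ideal $\mm$.
We write $\Omega_Z=\Omega_A$ for its module of differentials and $\Der(A)=\Hom_A(\Omega_A,A)$ for its module of vector fields.
For analytic and for complete local $\CC$-algebras, differentials are always the universally finite ones.
A product structure $Z=X_1\times X_2$ with projections $p_1,p_2$ gives a decomposition
\begin{equation}\label{product}
\Omega_Z=p_1^*\Omega_{X_1}\oplus p_2^*\Omega_{X_2}.
\end{equation}

One case of the converse is classical.
If $\Omega_Z$ has $A$ as a direct summand, that is, if some vector field does not vanish at the origin, then $Z\cong Z'\times(\CC,0)$.
This is Rossi's theorem \cite[Cor.~3.4]{Ros63}; see \cite[Ch.~2]{Fis76} for nonreduced spaces and \cite{Lip65} for Zariski's formal version.
It underlies the structure theory of vector fields on singularities.
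Granger and Schulze \cite{GS09} use it to arrange that all logarithmic vector fields along a hypersurface vanish at the origin, which is what makes their initial Lie algebra a Lie algebra.

The subject of this article is the converse of \eqref{product} for arbitrary summands.
A summand that is not free need not provide any vector field that moves the origin, so there is no flow from which to build a product.
Nevertheless the converse holds under the following mild hypothesis.

\begin{Definition}\label{dred}
We call $Z$ \emph{differentially reduced} if $\fc=0$ is the only proper ideal of the completion $\wh A$ that satisfies $d\fc\subset\fc\cdot\Omega_{\wh A}$.
\end{Definition}

We call $Z$ quasihomogeneous if it is defined by weighted homogeneous polynomials with respect to positive weights.
By Lemma~\ref{classes}, reduced germs and quasihomogeneous germs are differentially reduced.

\begin{Theorem}\label{main}
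Let $Z$ be reduced, or quasihomogeneous, or more generally differentially reduced.
For every decomposition of $A$-modules
\[
\Omega_Z=M_1\oplus M_2
\]
there is an isomorphism of analytic germs $Z\cong X_1\times X_2$ such that $M_i\cong p_i^*\Omega_{X_i}$ for $i=1,2$.
If $Z$ has no smooth factor, it can be chosen such that $M_i$ and $p_i^*\Omega_{X_i}$ have the same image in $\Omega_Z/\mm\Omega_Z=\mm/\mm^2$.
\end{Theorem}

In terms of equations this reads as follows.
Let $Z$ be reduced and minimally embedded.
Suppose that row and column operations over $A$ bring the Jacobian matrix of its equations into block diagonal form.
Then, in suitable coordinates $(x,y)$, the germ $Z$ is defined by equations in $x$ together with equations in $y$.

Three examples delimit the statement.

\begin{Example}\label{nonint}
The summands need not be integrable.
On $Z=X_1\times X_2$, choose a vector field $\theta$ on $X_1$ and a form $\eta$ on $X_2$, and set
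\[
M_1=\{\omega+\omega(\theta)\cdot\eta\mid\omega\in p_1^*\Omega_{X_1}\},\quad M_2=p_2^*\Omega_{X_2}.
\]
At smooth points where $\theta\ne0$ and $d\eta\ne0$, the distribution annihilated by $M_1$ is not involutive.
So the isomorphisms $M_i\cong p_i^*\Omega_{X_i}$ in Theorem~\ref{main} cannot be replaced by equalities.
\end{Example}

\begin{Example}\label{nonred}
Some hypothesis on $Z$ is needed.
The function $f=x^5+y^5+x^2y^2$ does not belong to its Jacobian ideal.
The algebra
\[
A=\CC\{x,y,t\}/\ideal{f_x,f_y,t^2-f}
\]
is free over the Jacobian algebra of $f$, so $t^2\ne0$ in $A$.
Since $df=0$ in $\Omega_A$, the module $M_2=A\cdot dt\cong A/\ideal{t}$ is a direct summand of $\Omega_A$.
If it came from a factor, this factor would have local ring $\CC[s]/\ideal{s^k}$ for some $k\ge2$.
The annihilator of $M_2$ would then be $\ideal{t}=\ideal{s^{k-1}}$, whose square is zero.
\end{Example}

\begin{Example}\label{tangent}
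Differentials cannot be replaced by vector fields.
The isolated singularity $\CC^2/\{\pm1\}$ is not a product, but its module of vector fields is the sum of two copies of the module of odd functions.
According to \cite{OAI26}, there is even a singular normal surface with free tangent sheaf.
For a positive result see Corollary~\ref{fields}.
\end{Example}

The name of Theorem~\ref{main} refers to de Rham's theorem \cite{dR52}, in which a parallel splitting of the tangent bundle of a Riemannian manifold yields a local product structure.
For complex manifolds with split tangent bundle \cite{Bea00}, and for singular varieties with numerically trivial canonical class \cite{HP19}, product theorems are global, rest on integrability of the summands, and hold after passing to a cover.
Product decompositions of analytic germs were studied by Ephraim \cite{Eph78} and by Hauser and M\"uller \cite{HM90}, with emphasis on smooth factors, uniqueness and cancellation.
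We are not aware of an earlier result that produces a factor of a germ from a nonfree summand of $\Omega_Z$.

In Section~\ref{s2}, we single out a subgerm $L\subset Z$ that plays the role of the leaf through the origin.
Here we use the partial connection on a summand of $\Omega_Z$, which goes back to Bott and was applied to split tangent bundles in \cite{Bea00}.
We also prove a triviality lemma by means of orbits of algebraic groups of jets, in the manner of Hauser and M\"uller \cite{HM89}.

Section~\ref{s3} contains the main construction: an increasing sequence of subspaces of $Z$, each a product of $L$ with a fat point.
The ordinary infinitesimal neighborhoods of $L$ are not suitable for the induction.
The splitting of $\Omega_Z$ controls only the differentials of the equations, so it gives no information on an equation whose partial derivatives all lie in the ideal.
Such equations are the subject of the problem of Eisenbud and Mazur \cite{EM97}.
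We therefore discard them at every step, by adding the primitive ideal in the sense of Pellikaan \cite{Pel88}.
This device was suggested by the jet closures of de Fernex, Ein and Ishii \cite{dFEI18}.

In Section~\ref{s4}, we show that nothing has been discarded in the limit if $Z$ is differentially reduced, and we obtain convergence from Artin's theorem \cite{Art68}.
Section~\ref{s5} gives applications to isolated singularities, to initial Lie algebras, and to hypersurfaces.

Throughout, $\otimes$ without subscript is taken over $\CC$.

\section{Stable ideals and the leaf through the origin}\label{s2}

\begin{Lemma}\label{classes}
Reduced germs and quasihomogeneous germs are differentially reduced.
\end{Lemma}

\begin{proof}
Let $\fc\subsetneq\wh A$ satisfy $d\fc\subset\fc\cdot\Omega_{\wh A}$.
For every local homomorphism $\wh A\to\CC[[t]]$, the proper ideal generated by the image of $\fc$ is closed under $\p_t$ and hence zero.
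If $A$ is reduced then so is $\wh A$, and the kernels of these homomorphisms intersect in zero.
Thus $\fc=0$.

In the quasihomogeneous case, contraction with the Euler vector field $\epsilon$ gives $\epsilon(\fc)\subset\mm\fc$.
If $0\ne c\in\fc$ has minimal weighted order, then $\epsilon(c)$ has the same order, while all elements of $\mm\fc$ have larger order.
So again $\fc=0$.
\end{proof}

Let $C$ be an analytic algebra and $\delta\colon C\to E$ a derivation with values in a finite $C$-module.

\begin{Definition}
An ideal $\fc\subset C$ is \emph{$\delta$-stable} if $\delta(\fc)\subset\fc E$.
We call $\delta$ \emph{simple} if $0$ and $C$ are the only $\delta$-stable ideals.
A \emph{$\delta$-connection} on a finite $C$-module $Q$ is a $\CC$-linear map $\nabla\colon Q\to Q\otimes_CE$ with $\nabla(cq)=c\nabla(q)+q\otimes\delta(c)$.
\end{Definition}

Stability can be checked on generators, and sums of stable ideals are stable.
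No flatness condition is imposed on connections.

\begin{Lemma}\label{free}
If $\delta$ is simple then every finite $C$-module $Q$ with a $\delta$-connection is free.
\end{Lemma}

\begin{proof}
Let $q_1,\dots,q_k$ be minimal generators of $Q$, and let $\fh\subsetneq C$ be generated by the coefficients of all relations among them.
Then $Q/\fh Q$ is free over $C/\fh$ with basis $q_1,\dots,q_k$.
Applying $\nabla$ to a relation $\sum h_iq_i=0$ shows that $\sum q_i\otimes\delta(h_i)$ vanishes in
\[
(Q\otimes_CE)/\fh(Q\otimes_CE)=(E/\fh E)^k.
\]
Hence $\fh$ is $\delta$-stable, and $\fh=0$.
\end{proof}

\begin{Lemma}\label{orbit}
Let $C=\CC\{y_1,\dots,y_l\}/\fb$ and let $\delta$ be simple.
Let $F$ be a finite dimensional representation of a linear algebraic group $G$ with Lie algebra $\fg$.
For $\xi\in\fg\otimes E$ consider the connection
\[
\nabla=\delta+\xi\colon F\otimes C\to F\otimes E.
\]
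Let $P\subset F\otimes C$ be a submodule such that $\nabla(P)$ lies in the image $P\cdot E$ of $P\otimes_CE$.
Then there are a subspace $F_0\subset F$ and a holomorphic germ $\gamma\colon(\CC^l,0)\to(G,1)$ such that $P=\gamma\cdot(F_0\otimes C)$.
\end{Lemma}

\begin{proof}
The quotient $(F\otimes C)/P$ inherits a $\delta$-connection and is free by Lemma~\ref{free}.
Let $F_0\subset F$ be the fiber of $P$ at the origin and write $F=F_0\oplus F_1$.
Then $P$ is the graph of some $H\in\Hom(F_0,F_1)\otimes\mm_C$.
We regard $H$ as a map germ into a Grassmannian of $F$ with base point $F_0$.
In terms of the blocks of $\xi$, the hypothesis on $P$ says
\[
\delta(H)=-(\xi_{10}+\xi_{11}H-H\xi_{00}-H\xi_{01}H).
\]
Write $\xi=\sum_\alpha\xi_\alpha\otimes e_\alpha$, and let $v_\alpha$ be the vector field on the Grassmannian induced by $\xi_\alpha$.
By the chain rule, the preceding equation means that
\[
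\delta(H^*u)=-\sum_\alpha H^*(v_\alpha(u))\cdot e_\alpha
\]
for every function germ $u$ at $F_0$.
The $v_\alpha$ preserve the ideal of the smooth germ $(G\cdot F_0,F_0)$.
The pullback of this ideal therefore generates a proper $\delta$-stable ideal of $C$, which is zero.
So $H$ maps into the orbit.
As the orbit is smooth, $H$ extends to a map germ from $(\CC^l,0)$ to the orbit.
We obtain $\gamma$ by composing with a local section of the submersion $G\to G\cdot F_0$.
\end{proof}

From now on we fix a decomposition $\Omega_A=M_1\oplus M_2$ and write $d=d_1+d_2$ accordingly.
Let $K\subset\mm$ be the sum of all proper $d_2$-stable ideals of $A$.
We call the subgerm $L\subset Z$ with local ring
\[
C:=A/K
\]
the \emph{leaf} of $M_2$.
As $K$ is $d_2$-stable, we have
\begin{equation}\label{leaf}
\Omega_C=Q\oplus E,\quad Q:=M_1/(KM_1+A\cdot d_1K),\quad E:=M_2/KM_2.
\end{equation}
The derivation $\delta\colon C\to E$ induced by $d_2$ is simple, by maximality of $K$.

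\begin{Lemma}\label{bott}
The $C$-module $Q$ is free.
\end{Lemma}

\begin{proof}
Restrict $-d\colon\Omega_C\to\bigwedge^2\Omega_C$ to $Q$ and project to the middle summand of
\[
\textstyle\bigwedge^2\Omega_C=\bigwedge^2Q\oplus(Q\otimes_CE)\oplus\bigwedge^2E.
\]
This is a $\delta$-connection on $Q$, so Lemma~\ref{free} applies.
\end{proof}

We fix a basis of $Q$ and denote by $\theta_1,\dots,\theta_k\in\Der(C)$ the dual vector fields that vanish on $E$.

\section{Product thickenings of the leaf}\label{s3}

In this section $Z$ is an arbitrary germ.
Write $A=\sO/I$, where $\sO$ is a convergent power series ring and $I\subset\mm_\sO^2$.
By lifting minimal generators of $M_1$ and $M_2$, we decompose
\[
\Omega_\sO=\Phi_1\oplus\Phi_2
\]
such that $\Phi_i$ maps onto $M_i$.
The kernel $I\Omega_\sO+\sO\cdot dI$ of $\Omega_\sO\to\Omega_A$ is then the sum of its intersections with $\Phi_1$ and $\Phi_2$.
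Each of its elements is congruent modulo $I\Omega_\sO$ to $dg$ for some $g\in I$.
It follows that $I$ is the sum of two ideals,
\begin{equation}\label{types}
I=I_1+I_2,\quad I_i:=\{g\in I\mid dg\in\Phi_i+I\Omega_\sO\}.
\end{equation}
Let $g=(g_1,\dots,g_r)^t$ be generators of $I_2$, let $e=(e_1,\dots,e_p)^t$ be a basis of $\Phi_2$, and choose $J\in\sO^{r\times p}$ with
\begin{equation}\label{jac}
dg\equiv J\cdot e\mod I\Omega_\sO.
\end{equation}
Then $M_2$ is the quotient of $A^p$ by the rows of $J$.
Likewise, $E$ is the quotient of $C^p$ by the rows of the image $J_0\in C^{r\times p}$ of $J$.

Fix a presentation $C=\CC\{y\}/\fb$ with $y=y_1,\dots,y_l$ and $\fb\subset\ideal{y}^2$.
We call a coordinate system $x_1,\dots,x_m,y_1,\dots,y_l$ of $\sO$ \emph{adapted} if the surjection $\sO\to C$ sends $x_i$ to $0$ and $y_j$ to $y_j$.
Adapted coordinates exist, and the kernel of $\sO\to C$ is then $\ideal{x,\fb}$.
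We set $S=\CC\{x\}$, with maximal ideal $\nn$.

Suppose that adapted coordinates are given, together with an ideal $\fa\subset\nn$ of finite colength in $S$ such that
\begin{equation}\label{contain}
I\subset\ideal{\fa,\fb}.
\end{equation}
Setting $\fw:=\ideal{\fa,\fb}\cdot A$ and $R:=S/\fa$, we have
\begin{equation}\label{B}
B:=A/\fw=R\otimes C,\quad KB=\nn B,\quad
\Omega_B=(\Omega_R\otimes C)\oplus(R\otimes Q)\oplus(R\otimes E).
\end{equation}

\begin{Lemma}\label{flat}
Every $B$-linear map $M_2/\fw M_2\to R\otimes E$ that reduces modulo $\nn$ to the identity of $E$ is an isomorphism.
This applies to the composition
\[
\phi\colon M_2/\fw M_2\to\Omega_B\to R\otimes E.
\]
\end{Lemma}

\begin{proof}
The map is surjective because $\nn$ is nilpotent in $R$.
Its target is a free $R$-module, so its kernel vanishes modulo $\nn$ and is therefore zero.
\end{proof}

We next express $d_2$-stability of $\fw$ in coordinates.
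Choose $N\ge2$ with $\nn^N\subset\fa$ and set $S'=S/\nn^N$.
We let $\delta$ and the $\theta_j$ act on the second factor of the quotient $S'\otimes C$ of $\sO$.
Derivations on $\sO$ are identified with linear maps on $\Omega_\sO$.

\begin{Lemma}\label{horizontal}
\begin{enumerate}[(a)]
\item\label{hora} There are unique $\xi_i,\eta_j\in S'\otimes E$ such that the derivation
\begin{equation}\label{D}
D=\delta+\sum_{i=1}^m\xi_i\p_{x_i}+\sum_{j=1}^k\eta_j\theta_j\colon\sO\to S'\otimes E
\end{equation}
vanishes on $\Phi_1$.
They lie in $\nn S'\otimes E$.
In particular, $\xi:=\sum_i\xi_i\p_{x_i}$ is an element of $\Der(S')\otimes E$, and $D$ factors through $S'\otimes C$.
\item\label{horb} The ideal $\fw$ is $d_2$-stable if and only if $\xi(\fa)\subset\fa S'\otimes E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{leaf}, the kernel of $M_1/\mm M_1\to Q/\mm Q$ is the kernel of $\mm/\mm^2\to\mm_C/\mm_C^2$, which has the basis $dx_1,\dots,dx_m$.
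Hence evaluation on the $\p_{x_i}$ and the $\theta_j$ is an isomorphism
\[
\Phi_1\otimes_\sO(S'\otimes C)\to(S'\otimes C)^{m+k},
\]
since it is one modulo the maximal ideal.
This gives existence and uniqueness, and it does so also with $S'$ replaced by any of its quotients.
Modulo $\nn$, the derivation $\delta$ itself vanishes on $\Phi_1$.
So $\xi_i$ and $\eta_j$ vanish modulo $\nn$.

(b) Assume that $\xi(\fa)\subset\fa S'\otimes E$.
Then $D$ induces a derivation $B\to R\otimes E$.
The corresponding map on $\Omega_A$ vanishes on $M_1$, and it induces an isomorphism on $M_2/\fw M_2$ by Lemma~\ref{flat}.
For $w\in\fw$ it sends $d_2w$ to $D(w)=0$.
Thus $d_2w\in\fw M_2$.

Conversely, assume that $\fw$ is $d_2$-stable.
Then $D'=\phi\circ d_2$ is a derivation $B\to R\otimes E$ that vanishes on the image of $\Phi_1$ and reduces to $\delta$ modulo $\nn$.
Its restriction $\psi$ to the summand $R\otimes E$ of $\Omega_B$ is the identity modulo $\nn$, hence an automorphism.
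By \eqref{B}, the derivation $\psi^{-1}\circ D'$ has the form \eqref{D}, with coefficients in $R\otimes E$.
By uniqueness it equals $D$ modulo $\fa$.
Being defined on $B$, it kills $\fa$.
\end{proof}

\begin{Definition}\label{thick}
A \emph{product thickening} of $L$ consists of adapted coordinates and an ideal $\fa\subset\nn$ of finite colength satisfying \eqref{contain}, such that
\[
d_2\fw\subset\fw M_2,\qquad K\cdot d\fw\subset\fw\Omega_A.
\]
\end{Definition}

For example, $\fa=\nn$ defines a product thickening with $\fw=K$.

\begin{Proposition}\label{step}
For every product thickening with ideals $\fa$ and $\fw$ there is a product thickening, in possibly different adapted coordinates, whose ideals $\fa'$ and $\fw'$ satisfy
\[
\fa'\subset\fa,\qquad\fw'\subset\fw,\qquad d\fw'\subset\fw\Omega_A.
\]
\end{Proposition}

\begin{proof}
Consider the ideals
\[
\textstyle\int\fa:=\{a\in\fa\mid\p_{x_i}(a)\in\fa\text{ for all }i\},\qquad
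\fa^+:=\nn\fa+\int\fa,
\]
and the finite dimensional vector space $F:=\fa/\fa^+$.
Then
\[
\ideal{\fa,\fb}/\ideal{\fa^+,\fb}=F\otimes C.
\]
We shall change the adapted coordinates twice, each time preserving the ideal $\ideal{\fa,\fb}$ of $\sO$ and hence $\fw$.
The first change makes the image of $I_2$ in $F\otimes C$ zero, and the second makes the image of $I_1$ constant along $L$.

\smallskip\noindent
\emph{Step 1: We may assume that $I_2\subset\ideal{\fa^+,\fb}$.}

We first compare $J$ with $J_0$ over $B=R\otimes C$.
The isomorphism $\phi$ of Lemma~\ref{flat} lifts to an automorphism of $B^p$ that is the identity modulo $\nn$.
So there is a matrix $V\equiv1$ modulo $\nn$ such that $JV^{-1}$ and $J_0$ have the same row space.
This row space is $R\otimes N_0$, where $N_0\subset C^p$ is spanned by the rows of $J_0$.
The rows of $JV^{-1}-J_0$ lie in $(R\otimes N_0)\cap\nn B^p=\nn R\otimes N_0$.
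Hence
\begin{equation}\label{UV}
J=UJ_0V\quad\text{in }B^{r\times p},\qquad U\equiv1,\quad V\equiv1\mod\nn.
\end{equation}

By \eqref{contain}, $g$ defines an element of the $B$-module $(\fa/\fa^2)\otimes C^r$.
Set $h=U^{-1}g$.
Each $\p_{x_i}$ induces a $B$-linear map $(\fa/\fa^2)\otimes C\to B$, and \eqref{jac} and \eqref{UV} give
\[
\p_{x_i}(h)=U^{-1}J\cdot e(\p_{x_i})=J_0V\cdot e(\p_{x_i})\in R\otimes J_0C^p.
\]
The common kernel of the maps $\p_{x_i}\colon\fa/\fa^2\to R$ is $(\int\fa)/\fa^2$.
The image of $h$ in $(\fa/\fa^2)\otimes(C^r/J_0C^p)$ therefore lies in $((\int\fa)/\fa^2)\otimes(C^r/J_0C^p)$.
As $g\equiv h$ modulo $\nn\fa$, the class of $g$ in $F\otimes C^r$ belongs to $F\otimes J_0C^p$.
In other words,
\begin{equation}\label{zeta}
g\equiv J\zeta\mod\ideal{\fa^+,\fb}\qquad\text{for some }\zeta\in(\fa\sO)^p.
\end{equation}

Let $v$ be the vector field on $\sO$ that vanishes on $\Phi_1$ and satisfies $e(v)=\zeta$.
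Its coefficients lie in $\fa\sO$.
Define an endomorphism $\sigma$ of $\sO$ by
\[
\sigma(x_i)=x_i-v(x_i),\qquad\sigma(y_j)=y_j-v(y_j).
\]
Since $dx_i\in\Phi_1+\mm_\sO\Omega_\sO$, the linear part of $\sigma$ fixes the $x_i$ and adds linear forms in $x$ to the $y_j$.
So $\sigma$ is an automorphism.
It is the identity modulo $\fa\sO$.
Thus it maps $\ideal{\fa,\fb}$ into itself, and hence onto itself, and it induces the identity on $C$.
By Taylor's formula, \eqref{jac} and \eqref{contain},
\[
\sigma(g)\equiv g-v(g)\equiv g-J\zeta\mod\ideal{\fa^2,\fb}.
\]
By \eqref{zeta}, the adapted coordinates $\sigma^{-1}(x),\sigma^{-1}(y)$ have the required property.

\smallskip\noindent
\emph{Step 2: We may assume in addition that the image $P$ of $I$ in $F\otimes C$ is of the form $F_0\otimes C$.}

Choose $N\ge2$ with $\nn^N\subset\nn\fa$, and let $S'$, $D$ and $\xi$ be as in Lemma~\ref{horizontal}.
Let $G$ be the algebraic group of automorphisms of $S'$ that preserve $\fa S'$.
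Its elements lift to automorphisms of $S$ that preserve $\fa$ and hence $\fa^+$.
So $G$ acts on $F$.
Its Lie algebra $\fg$ consists of the derivations of $S'$ that preserve $\nn S'$ and $\fa S'$.
Since $\fw$ is $d_2$-stable, Lemma~\ref{horizontal} gives $\xi\in\fg\otimes E$.
As $\eta_j\in\nn S'\otimes E$, the derivation $D$ induces on $F\otimes C$ the connection $\nabla=\delta+\xi$.

By \eqref{types} and Step~1, $P$ is the image of $I_1$.
Because $D$ vanishes on $\Phi_1$, we have $D(I_1)\subset I\cdot(S'\otimes E)$.
Therefore
\begin{equation}\label{parallel}
\nabla(P)\subset P\cdot E.
\end{equation}
Lemma~\ref{orbit} yields $P=\gamma\cdot(F_0\otimes C)$.
Lift $\gamma$ to an automorphism $\tilde\gamma$ of $\sO$ that fixes $y$ and sends each $x_i$ to a polynomial in $x$ over $\CC\{y\}$ without constant term.
It preserves each of the ideals $\ideal{x}$, $\fa\sO$, $\fa^+\sO$ and $\fb\sO$.
In the adapted coordinates $\tilde\gamma(x),y$ the conclusion of Step~1 persists, and $P=F_0\otimes C$.

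\smallskip\noindent
\emph{Step 3: The new ideals.}

Let $\fa'\subset\fa$ be the preimage of $F_0$.
It is an ideal of finite colength because $\nn\fa\subset\fa'$.
By Step~2,
\[
I+\ideal{\fa^+,\fb}=\ideal{\fa',\fb}.
\]
Thus $\fa'$ satisfies \eqref{contain}, and
\begin{equation}\label{wprime}
\fw'=\ideal{\fa^+,\fb}\cdot A,\qquad K\fw\subset\fw'\subset\fw.
\end{equation}
The proof of \eqref{parallel} applies also in the new coordinates.
There it says that $\xi(F_0)\subset F_0\otimes E$, that is, $\xi(\fa')\subset\fa'S'\otimes E$.
By Lemma~\ref{horizontal}.\eqref{horb}, $\fw'$ is $d_2$-stable.

It remains to prove that $d\fw'\subset\fw\Omega_A$.
By \eqref{wprime}, this also implies the last condition $K\cdot d\fw'\subset\fw'\Omega_A$ of Definition~\ref{thick}.

\smallskip\noindent
\emph{Step 4: The differentials of $\fa^+$ and $\fb$ vanish in $\Omega_A/\fw\Omega_A$.}

For $\int\fa$ this holds by definition.
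For $\nn\fa$ it follows from $K\cdot d\fw\subset\fw\Omega_A$.
So it holds for $\fa^+\sO$.
By Step~1 we can write
\[
g_s=b_s+a_s,\qquad b_s\in\fb\sO,\quad a_s\in\fa^+\sO,\quad s=1,\dots,r.
\]
Since $g_s\in I$, the $db_s$ vanish in $\Omega_A/\fw\Omega_A$.

Let $\Psi=\bigoplus_jC\cdot dy_j$ and let $N_\fb\subset\Psi$ be the kernel of $\Psi\to\Omega_C$.
The submodule of $\Omega_\sO\otimes_\sO B$ generated by $d\fb$ is $R\otimes N_\fb$, and it contains the $db_s$.
It suffices to show that they generate it, and this can be checked modulo $\nn$.
Modulo $\nn$, the element $db_s$ is the image of $dg_s$ under the map $\Omega_\sO\to\Psi$ that kills $dx_1,\dots,dx_m$.

Let $\Phi_1'\subset\Phi_1$ be spanned by lifts of a basis of $Q$.
By \eqref{leaf}, the free modules $(\Phi_1'\oplus\Phi_2)\otimes_\sO C$ and $\Psi$ are both minimal free covers of $\Omega_C$.
So the natural map between them is an isomorphism.
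As $Q$ is free, it identifies $N_\fb$ with the kernel of $\Phi_2\otimes_\sO C\to E$.
By \eqref{jac}, this kernel is generated by the $dg_s$.
\end{proof}

\section{Formal and convergent product decompositions}\label{s4}

We use Chevalley's lemma \cite[Lem.~7]{Che43} in the following form.
If $\fc_1\supset\fc_2\supset\cdots$ are ideals of a complete Noetherian local ring with intersection $\fc$, then for every $N$ we have $\fc_n\subset\fc+\mm^N$ for large $n$.

\begin{Proposition}\label{formal}
If $Z$ is differentially reduced then there are a quotient $R$ of $\CC[[x]]$ and an isomorphism $\wh A\cong R\hot\wh C$ that is compatible with the surjections onto $\wh C$.
\end{Proposition}

\begin{proof}
Starting from $\fa_1=\nn$, Proposition~\ref{step} gives decreasing sequences of ideals $\fa_n\subset S$ and $\fw_n\subset A$ with
\[
A/\fw_n\cong(S/\fa_n)\otimes C,\qquad d\fw_{n+1}\subset\fw_n\Omega_A.
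\]
The isomorphisms are compatible with the surjections onto $C$.
Let $\fc=\bigcap_n\fw_n\wh A$.
By Chevalley's lemma, $d\fc\subset(\fc+\mm^N)\Omega_{\wh A}$ for all $N$.
Hence $d\fc\subset\fc\cdot\Omega_{\wh A}$ by Krull's intersection theorem, and $\fc=0$ by hypothesis.

Set $R=\wh S/\bigcap_n\fa_n\wh S$ and $A'=R\hot\wh C$, with maximal ideal $\mm'$.
Let $T_N$ be the set of isomorphisms $A'/\mm'^N\to A/\mm^N$ over $C/\mm_C^N$.
Chevalley's lemma, applied to both sequences, shows that $T_N$ is not empty.
So it is a torsor under the algebraic group of automorphisms of $A'/\mm'^N$ over $C/\mm_C^N$.
The images of the $T_{N'}$ in $T_N$ for $N'\ge N$ are cosets of closed subgroups, and therefore they stabilize.
The stable images form a surjective system of nonempty sets.
Any element of its projective limit is an isomorphism as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
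We first remove smooth factors.
By Rossi's theorem, $Z\cong Z_0\times(\CC^s,0)$ where $\Omega_{Z_0}$ has no nonzero free summand.
An indecomposable finite module on $Z_0$ remains indecomposable after pullback to $Z$, as one sees by restricting to $Z_0\times0$ and using Nakayama's lemma.
The Krull--Schmidt theorem holds for finite modules over the Henselian local ring $A$ \cite[Thm.~1.8]{LW12}.
So there are decompositions $\Omega_{Z_0}=M_1^0\oplus M_2^0$ and $s=s_1+s_2$ such that $M_i$ is isomorphic to the sum of $A^{s_i}$ and the pullback of $M_i^0$.
We may thus assume that $\Omega_A$ has no nonzero free summand.
Since $\Hom(-,A)$ commutes with completion, the same holds for $\Omega_{\wh A}$.

Identify $\wh A=R\hot\wh C$ by Proposition~\ref{formal}, so that
\[
\Omega_{\wh A}=N_1\oplus N_2,\qquad N_1=\Omega_R\otimes_R\wh A,\quad N_2=\Omega_C\otimes_C\wh A.
\]
Neither $\Omega_R$ nor $\Omega_{\wh C}$ has a nonzero free summand.
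This has two consequences.
First, $Q=0$ by Lemma~\ref{bott}, and so $\Omega_C=E$.
Second, every homomorphism $N_1\to N_2$ or $N_2\to N_1$ vanishes modulo $\mm$.
Indeed, modulo $\mm_C$ or modulo $\mm_R$ it becomes a map from $\Omega_R$ or from $\Omega_{\wh C}$ to a free module.

The projection $\wh M_2\to N_2$ is an isomorphism modulo $\mm_R$.
As in Lemma~\ref{flat}, it is one modulo every power of $\mm_R$, and hence it is an isomorphism.
Therefore $N_1$ is a complement of $\wh M_2$, and the projection
\begin{equation}\label{N1}
N_1\to\wh M_1
\end{equation}
is an isomorphism as well.
Thus $\wh M_i\cong N_i$ for $i=1,2$.
By the second consequence above, the projections $\wh M_1\to N_2$ and $\wh M_2\to N_1$ vanish modulo $\mm$.
So $M_i$ and $N_i$ have the same image in $\mm/\mm^2$.

To see that $R$ is the completion of an analytic algebra, we exchange the roles of $M_1$ and $M_2$.
Let $C'$ be the local ring of the leaf of $M_1$.
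By the first consequence above, the natural map $M_1\otimes_AC'\to\Omega_{C'}$ is an isomorphism and $M_2$ maps to zero in $\Omega_{C'}$.
By \eqref{N1}, the composition $\rho\colon R\to\wh A\to\wh{C'}$ therefore induces an isomorphism
\[
\Omega_R\otimes_R\wh{C'}\to\Omega_{\wh{C'}}.
\]
In particular $\rho$ is surjective, and its kernel $\fc$ satisfies $d\fc\subset\fc\cdot\Omega_R$.
Since $Z$ is differentially reduced, $\fc\wh A=0$.
So $\rho$ is an isomorphism and
\[
\wh A\cong\wh{C'}\hot\wh C.
\]

Let $X_1$ and $X_2$ be the analytic germs with local rings $C'$ and $C$.
By Artin's theorem \cite[Cor.~1.6]{Art68}, an isomorphism between the completions of two analytic algebras can be approximated to any given order by a convergent one.
We obtain an isomorphism $Z\cong X_1\times X_2$ for which $M_i$ and $p_i^*\Omega_{X_i}$ have the same image in $\mm/\mm^2$.
By Nakayama's lemma, the projections $p_i^*\Omega_{X_i}\to M_i$ are surjective.
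Their direct sum is a surjective endomorphism of the finite module $\Omega_A$, so both are isomorphisms.
\end{proof}

\section{Vector fields and Thom--Sebastiani sums}\label{s5}

We begin with restrictions on the module of differentials itself.

\begin{Corollary}\label{isolated}
Let $Z$ be reduced.
\begin{enumerate}[(a)]
\item If $Z$ has an isolated singular point at the origin then $\Omega_Z$ is indecomposable.
\item No nonzero direct summand of $\Omega_Z$ is a torsion module.
\item A decomposition of $\Omega_Z$ has at most $\dim Z$ nonzero summands. This number is attained if and only if $Z$ is a product of curves.
\end{enumerate}
\end{Corollary}

\begin{proof}
A factor of $Z$ is reduced, so it has positive dimension as soon as its module of differentials is not zero.
In that case the pullback of this module to $Z$ is not torsion.
A singular product of two germs of positive dimension has a nonisolated singularity.
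So (a) and (b) follow from Theorem~\ref{main}.

For (c), write $Z=X_1\times\cdots\times X_r$ with indecomposable factors of positive dimension.
By Theorem~\ref{main}, each $\Omega_{X_i}$ is indecomposable, and so is its pullback to $Z$.
By the Krull--Schmidt theorem, the maximal number of summands is therefore $r\le\dim Z$, with equality exactly if all $X_i$ are curves.
\end{proof}

\begin{Corollary}\label{join}
Let $I\subset\CC[z]$ be a proper homogeneous ideal that contains no linear form.
Suppose that the module of differentials of $\CC[z]/I$ is the direct sum of two nonzero graded submodules.
Then there are linear coordinates $(x,y)$, with both groups nonempty, such that $I$ is generated by forms in $x$ and forms in $y$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{main} at the vertex and pass to tangent cones.
The tangent cone of a product is the product of the tangent cones.
\end{proof}

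If $Z$ has no smooth factor then all its vector fields vanish at the origin.
As for logarithmic vector fields in \cite[\S1]{GS09}, the quotient
\[
\il_Z:=\Der(A)/\mm\Der(A)
\]
is then a finite dimensional Lie algebra.
By Example~\ref{nonint}, the summands of $\Der(A)$ dual to a splitting of $\Omega_Z$ need not be closed under brackets.
This defect disappears in $\il_Z$.

\begin{Corollary}\label{fields}
Let $Z$ be reduced and without smooth factor.
\begin{enumerate}[(a)]
\item Let $\Der(A)=T_1\oplus T_2$ be dual to a decomposition of $\Omega_Z$.
Then $Z\cong X_1\times X_2$ with $T_i\cong p_i^*\Der(\sO_{X_i})$, and the images of $T_1$ and $T_2$ in $\il_Z$ are the two ideals in the direct sum of Lie algebras
\[
\il_Z=\il_{X_1}\oplus\il_{X_2}.
\]
\item If $\Omega_Z$ is reflexive then (a) applies to every decomposition of the module $\Der(A)$.
This is the case if $Z$ is a complete intersection that is smooth in codimension $2$.
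\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Choose the product as in Theorem~\ref{main} and set $N_i=p_i^*\Omega_{X_i}$.
By flat base change, $N_i^*=p_i^*\Der(\sO_{X_i})$.
Vector fields on $X_1$ commute with those on $X_2$, so the images of $N_1^*$ and $N_2^*$ give the stated decomposition of $\il_Z$.

The projection $M_2\to N_2$ is a surjection between isomorphic modules.
So $M_2$ is the graph of a homomorphism $u\colon N_2\to N_1$, and
\[
T_1=\{\theta-\theta\circ u\mid\theta\in N_1^*\}.
\]
Since $N_1$ is flat over $\sO_{X_2}$, we can write $u=\sum_\alpha\vartheta_\alpha\otimes\omega_\alpha$ with $\vartheta_\alpha\in\Der(\sO_{X_2})$ and $\omega_\alpha\in N_1$.
Then $\theta\circ u=\sum_\alpha\omega_\alpha(\theta)\vartheta_\alpha$ lies in $\mm\Der(A)$, because $\theta$ vanishes at the origin.
Thus $T_1$ and $N_1^*$ have the same image in $\il_Z$, and likewise $T_2$ and $N_2^*$.

(b) The first assertion follows by dualizing.
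A complete intersection that is smooth in codimension $2$ is normal, and its module of differentials has projective dimension at most $1$.
This module is free in codimension $2$ and has depth at least $2$ at all other primes, so it is reflexive.
\end{proof}

Finally we turn to hypersurface singularities, for which the nonreduced case of Theorem~\ref{main} is needed.
A function $f\in\sO=\CC\{z_1,\dots,z_n\}$ is a \emph{Thom--Sebastiani sum} if it equals $f_1(x)+f_2(y)$ in some coordinate system $(x,y)$ with both groups of variables nonempty.
For homogeneous forms, criteria in terms of the Hessian matrix and of the Jacobian algebra are known; see \cite{Har75} and \cite{Fed20}.
The following criterion allows arbitrary positive weights and nonisolated singularities.
Here $\mm$ denotes the maximal ideal of $\sO$ and $J_f$ the ideal of partial derivatives of $f$.

\begin{Theorem}\label{TS}
A quasihomogeneous polynomial $f\in\mm^3$ is a Thom--Sebastiani sum if and only if the cokernel of its Hessian matrix on $(\sO/J_f)^n$ is a decomposable module.
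\end{Theorem}

\begin{proof}
The cokernel in question is $\Omega_{\sO/J_f}$, so the condition is necessary.
Assume that it holds.
By Theorem~\ref{main} and since $J_f\subset\mm^2$, there are coordinates $(x,y)$ in which $J_f$ is generated by ideals $J_1\subset\ideal{x}^2$ of $\CC\{x\}$ and $J_2\subset\ideal{y}^2$ of $\CC\{y\}$.
For every $q\in J_f$ we then have $q(x,0)\in J_1$, $q(0,y)\in J_2$ and
\begin{equation}\label{restrict}
q\equiv q(x,0)+q(0,y)\mod\mm J_f,\qquad(\p_{x_i}q)(0,y)\in J_2.
\end{equation}
Set $h=f-f(x,0)-f(0,y)$.
As $f\in J_f$, we have $h\in\mm J_f$.

We claim that the partial derivatives of $h$ lie in $\mm J_f$ as well.
By \eqref{restrict}, $\p_{x_i}h$ is congruent modulo $\mm J_f$ to $u=(\p_{x_i}f)(0,y)$.
Applying \eqref{restrict} to $q=\p_{y_j}f$ shows that all partial derivatives of $u$ lie in $J_f$.
Hence $\epsilon(u)\in\mm J_f$ for the Euler vector field $\epsilon$ of $f$.
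The ideal $\mm J_f$ is weighted homogeneous and $u(0)=0$, so $u\in\mm J_f$.
The same argument applies to $\p_{y_j}h$, which proves the claim.

We conclude by the usual homotopy method.
For $f_t=f-th$, the claim gives $\operatorname{grad}f_t=(1-tW)\operatorname{grad}f$ with a matrix $W$ over $\mm$.
Since $h\in\mm J_f$, there is a holomorphic family of vector fields $v_t$, $0\le t\le1$, vanishing at the origin and satisfying $v_t(f_t)=h$.
Its flow transforms $f$ into $f(x,0)+f(0,y)$.
\end{proof}

\end{document}
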